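# A short proof of the asymptotic count of gene family histories in the duplication-loss model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The genes of a family descend from one ancestor through speciations, duplications and losses that take place along a species tree. Chauve, Ponty and Wallner proved that, for every species tree, the number of such histories with $n$ extant genes is $\gamma\rho^{-n}n^{-3/2}(1+O(1/n))$, with explicitly computable constants. Their proof studies the singularities of a nested radical and then applies the transfer theorems of analytic combinatorics.

We give a shorter proof that does not use singularity analysis. After rescaling, the counting sequence is the convolution of the Catalan numbers with a geometrically decaying sequence, so the theorem and its error term follow from Stirling's formula. The argument also covers ranked species trees, with or without horizontal gene transfer.

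**Mathematics Subject Classification:** 92B99, 05A15, 05A16

## 1 Introduction

Genes are copied and lost while the species that carry them diverge, so the tree of a gene family often differs from the tree of the species [10]. Reconciliation methods, which go back to Goodman *et al.* [8], explain the difference by placing evolutionary events along the species tree. To understand the space these methods search, one needs to know how many scenarios it contains.

For the multispecies coalescent, such counts were studied by Rosenberg [11] and by Disanto and Rosenberg [5], among others. Chauve, Ponty and Wallner [3] treated the duplication-loss model (the $\mathbb{DL}$-model) and its extension by horizontal gene transfer (the $\mathbb{DLT}$-model). Their main asymptotic result, [3, Theorem 3.3], counts the $\mathbb{DL}$-histories of an arbitrary species tree. The proof sets up a recurrence for the radicands of a nested radical, finds the radicand that vanishes first, and shows that its root is simple. It then excludes other dominant singularities as in Bodini *et al.* [2], derives a singular expansion, and applies the transfer theorems of [7, Chapter VI]. We know of no other published proof. The result also fits the supercritical composition scheme [7, Section VI.9], which rests on the same transfer theorems. Chevalier [4] gives a Fourier-analytic alternative to these theorems for square-root singularities.

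In this paper we replace the study of singularities by one exact factorization. It is proved in a few lines, and the induction on the species tree then comes down to the inequality $1/2>1/4$. Apart from Stirling's formula, we use only the fact that a zero-free holomorphic function on a disc has a holomorphic square root. The ingredients are classical, and Remark 3.1 gives their sources. The same lemmas then give the asymptotic number of $\mathbb{DLT}$-histories of a ranked species tree, a case that [3] investigates experimentally.

## 2 Model: histories within a species tree

We recall the objects introduced in [3]. Statement numbers from that paper refer to its arXiv version.

**Species trees.** A *species tree* $\mathbf S$ is a finite rooted binary tree, whose number of leaves we denote by $k$. The children of a binary node $u$ are $u_\ell$ and $u_r$.

**Ranked trees.** A *ranking* numbers the internal nodes from $1$ to $k-1$, with ancestors before descendants. Place the node of rank $i$ at level $i$ and all leaves at level $k$. Then subdivide each edge by a unary node at every level it crosses. We identify a ranked tree with the resulting unary-binary tree, and write $u_c$ for the child of a unary node $u$.

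The nodes at level $i$ form the *time slice* $t_i$. The slice $t_1$ consists of the root. For $i<k$, the slice $t_i$ has exactly one binary node, and the children of its nodes form $t_{i+1}$.

**Histories.** The following definition restates the grammar of [3, Theorem 3.1], for which the asymptotic theorem is formulated.

**Definition 2.1.** A *$\mathbb{DL}$-history starting at $u$* is a finite object of one of the following kinds:

1. if $u$ is a leaf, a single extant gene;
2. if $u$ is binary, a speciation, followed either by a history at each child, or by a history at one child and a loss at the other;
3. if $u$ is unary, a passage to $u_c$, followed by a history at $u_c$;
4. a duplication, followed by an ordered pair of histories at $u$.

For a ranked tree, *$\mathbb{DLT}$-histories* are generated by these four rules together with a fifth:

5. a transfer, followed by a history at $u$ and a history at another node of the same time slice.

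The *size* of a history is its number of extant genes. A *history of $\mathbf S$* is one that starts at the root.

Every history has positive size. Hence rules 4 and 5 call on histories of smaller size, while rules 2 and 3 move down the tree. There are therefore finitely many histories of each size.

## 3 Methods

We first write down the equations for the generating functions. We then study a single equation of this form, and apply the outcome at each node of the species tree.

### 3.1 Generating functions of $\mathbb{DL}$-histories

Let $H_u(z)$ count the $\mathbb{DL}$-histories starting at $u$ by size, and let $A_u(z)$ count those produced by rules 1–3. Definition 2.1 gives

$$
H_u=A_u+H_u^2,\qquad
A_u=\begin{cases}
z & \text{if $u$ is a leaf,}\\
H_{u_\ell}+H_{u_r}+H_{u_\ell}H_{u_r} & \text{if $u$ is binary,}\\
H_{u_c} & \text{if $u$ is unary.}
\end{cases}
\tag{1}
$$

These series have non-negative coefficients and no constant term. Their values at $x\ge0$ are always understood as sums of series, in $[0,\infty]$.

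### 3.2 Asymptotic number of $\mathbb{DL}$-histories

Our goal is the following theorem. For unranked trees it is [3, Theorem 3.3]. The ranked case, noted in [3] as an extension, needs no extra work.

**Theorem 3.1.** *Let $\mathbf S$ be a species tree, ranked or not, and let $A$ be the series $A_u$ of its root. The equation $A(x)=1/4$ has a unique positive solution $\rho_{\mathbf S}$, which lies in $(0,1/4]$. As $n\to\infty$, the number of $\mathbb{DL}$-histories of $\mathbf S$ of size $n$ is*

$$
\gamma_{\mathbf S}\,\frac{\rho_{\mathbf S}^{-n}}{n^{3/2}}\left(1+O\!\left(\frac1n\right)\right),
\qquad\text{where}\quad
\gamma_{\mathbf S}=\sqrt{\frac{\rho_{\mathbf S}\,A'(\rho_{\mathbf S})}{4\pi}}>0 .
\tag{2}
$$

*Both constants are explicitly computable from $\mathbf S$.*

The proof compares every tree with the smallest one.

**Example 3.1.** If $\mathbf S$ is a single leaf, its histories are counted by the Catalan series $B(z)=(1-\sqrt{1-4z})/2$. Write $\sqrt{1-z}=1-2B(z/4)=\sum_{n\ge0}c_nz^n$. The binomial theorem and Stirling's formula give, for $n\geq1$,

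$$
c_n=-\frac{2}{n4^n}\binom{2n-2}{n-1}=-\frac{1}{2\sqrt\pi\,n^{3/2}}\left(1+O\!\left(\frac1n\right)\right).
\tag{3}
$$

In particular $\sum|c_n|<\infty$, and letting $z\to1^-$ shows that $\sum c_n=0$. ∎

Call a series $A(z)=\sum_{n\ge1}a_nz^n$ *admissible* if all $a_n\ge0$, if $a_1>0$, and if

$$1/4<A(s)<\infty\quad\text{for some } s>0.$$

Such a series is continuous and strictly increasing on $[0,s]$. So $A(\rho)=1/4$ for a unique $\rho>0$, and $\rho<s$. We call $\rho$ the *threshold* of $A$.

**Lemma 3.1.** *Let $A$ be admissible with threshold $\rho$, and let $H$ be a formal power series with $H(0)=0$ and $H=A+H^2$. Then*

$$
1-2H(\rho z)=G(z)\sqrt{1-z},
\tag{4}
$$

*where $G(z)=\sum_j g_jz^j$ satisfies $g_j=O(\theta^j)$ for some $\theta\in(0,1)$, and $G(1)=2\sqrt{\rho A'(\rho)}>0$. In particular, the series $H$ converges at $\rho$, and $H(\rho)=1/2$.*

*Proof.* The function $1-4A(\rho z)$ vanishes at $z=1$, so

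$$Q(z)=\frac{1-4A(\rho z)}{1-z}$$

is holomorphic for $|z|<s/\rho$, with $Q(0)=1$ and $Q(1)=4\rho A'(\rho)>0$. If $|z|\le1$ and $z\ne1$, then

$$
\operatorname{Re}\bigl(1-4A(\rho z)\bigr)=4\sum_{n\ge1}a_n\rho^n\,(1-\operatorname{Re}z^n)\ \ge\ 4a_1\rho\,(1-\operatorname{Re}z)>0 .
$$

Thus $Q$ has no zero in the closed unit disc. By compactness, it has none in some disc $|z|<R$ with $R>1$.

A zero-free holomorphic function on a disc has a holomorphic square root, whose Taylor series converges on that disc [12, Theorems 13.11 and 10.16]. Let $G$ be the square root of $Q$ with $G(0)=1$. Then $g_j=O(\theta^j)$ for any $\theta\in(1/R,1)$. Since $Q>0$ on $[0,1]$, continuity gives $G(1)=+\sqrt{Q(1)}$.

The equation $H=A+H^2$ says that $(1-2H)^2=1-4A$. The two sides of (4) are therefore formal series with the same square and the same constant term $1$, so they are equal. Finally, both factors on the right converge absolutely at $z=1$, and the second sums to $0$. This gives $H(\rho)=1/2$. □

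**Lemma 3.2.** *Under the same hypotheses, the coefficients $h_n$ of $H$ satisfy*

$$h_n=\sqrt{\frac{\rho A'(\rho)}{4\pi}}\;\frac{\rho^{-n}}{n^{3/2}}\left(1+O\!\left(\frac1n\right)\right).$$

*Proof.* By (4), $-2h_n\rho^n=\sum_{j=0}^ng_jc_{n-j}$ for $n\ge1$. The terms with $j>n/2$ contribute $O(\theta^{n/2})$, as the $c_m$ are bounded. Uniformly for $0\le j\le n/2$, Equation (3) gives

$$\frac{c_{n-j}}{c_n}=\Bigl(1-\frac jn\Bigr)^{-3/2}\Bigl(1+O\Bigl(\frac1n\Bigr)\Bigr)=1+O\Bigl(\frac{j+1}{n}\Bigr).$$

Since $\sum_{j\le n/2}g_j=G(1)+O(\theta^{n/2})$ and $\sum_j(j+1)|g_j|<\infty$, we obtain

$$-2h_n\rho^n=c_n\bigl(G(1)+O(1/n)\bigr).$$

Substituting (3) and the value of $G(1)$ gives the claim. □

*Proof of Theorem 3.1.* We show by induction that each $A_u$ is admissible, with threshold $\rho_u\le1/4$. At a leaf, $A_u=z$ and $\rho_u=1/4$.

At an internal node $u$, the linear coefficient of $A_u$ is positive by (1). Let $s$ be the smallest threshold of a child of $u$. By Lemma 3.1, each child $v$ has $H_v(s)\le1/2$, with equality for at least one child. Hence (1) gives

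$$\tfrac14<\tfrac12\le A_u(s)\le\tfrac54 .$$

So $A_u$ is admissible and $\rho_u<s\le1/4$. Applying Lemma 3.2 at the root proves (2).

It remains to compute the constants. If $A_u(x)\le1/4$, then $x\le\rho_u$, so $H_u(x)\le1/2$ and therefore

$$H_u(x)=\tfrac12\Bigl(1-\sqrt{1-4A_u(x)}\Bigr).$$

Given $x>0$, use this formula and (1) to evaluate the $A_u(x)$ from the leaves upward, stopping if a value exceeds $1/4$. The thresholds decrease strictly toward the root, so we stop exactly when $x>\rho_{\mathbf S}$. Bisection thus yields $\rho_{\mathbf S}$ to any precision.

At $x=\rho_{\mathbf S}$, every node $v$ other than the root has $x<\rho_v$ and $H_v(x)<1/2$. Differentiating (1) gives $H_v'=A_v'/(1-2H_v)$, where $A_u'$ equals

$$1,\qquad (1+H_{u_r})H_{u_\ell}'+(1+H_{u_\ell})H_{u_r}',\qquad\text{or}\qquad H_{u_c}'$$

according as $u$ is a leaf, binary or unary. One more upward pass gives $A'(\rho_{\mathbf S})$, and hence $\gamma_{\mathbf S}$. □

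**Remark 3.1.** Equation (1) comes from [3], and the comparison of $1/2$ with $1/4$ is a positive form of the sign change used in [3, Lemma 3.2]. Dividing $1-P(z)$ by $1-z$, for a probability generating function $P$, to obtain a zero-free function is a device from renewal theory, used by Erdős, Feller and Pollard [6]. The estimate in Lemma 3.2 is the first-order case of Darboux's lemma. Its proof by splitting a convolution is in the manner of Bender [1] and of Knuth and Wilf [9]. Our contribution is to observe that these two devices suffice for the whole theorem, because the value $H(\rho)=1/2$ supplied by (4) is all that the induction needs.

## 4 Results

The proof of Theorem 3.1 is complete. We now check its constants on an example from [3], and then apply the two lemmas to histories with transfers.

### 4.1 The complete binary species tree

**Proposition 4.1.** *Let $x_0=1/2$ and $x_{i+1}=\sqrt{1+x_i-x_i^2}-1$. For the unranked complete binary tree $\mathbf S$ with $2^h$ leaves,*

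$$\rho_{\mathbf S}=x_h-x_h^2,\qquad \gamma_{\mathbf S}^2=\frac{\rho_{\mathbf S}}{4\pi}\prod_{i=1}^h\frac{2(1+x_i)}{1-2x_i}.$$

*Proof.* Evaluate all series at $\rho_{\mathbf S}$. If $v$ is a child of $u$, symmetry and (1) give $H_u-H_u^2=(1+H_v)^2-1$. The value at the root is $1/2$, so the value at depth $i$ is $x_i$. At a leaf, (1) then reads $\rho_{\mathbf S}=x_h-x_h^2$. Iterating $A_u'=2(1+H_v)A_v'/(1-2H_v)$ gives the product. □

For $h=1$ and $h=2$, the pairs $(\rho_{\mathbf S}^{-1},\gamma_{\mathbf S})$ are approximately $(9.61,\,0.1557)$ and $(20.75,\,0.1620)$. They agree with [3, Table 2].

### 4.2 Transfers in a ranked species tree

For the ranked $\mathbb{DLT}$-model, the experiments reported in [3, Remark 3.2] suggest that the growth is again governed by the square root at the root of the tree. Summing over time slices confirms this.

**Theorem 4.1.** *Let $\mathbf S$ be a ranked species tree with $k$ leaves, and let $H_u$ and $A_u$ now count $\mathbb{DLT}$-histories. The series $A$ of the root is admissible, with threshold $\rho_{\mathbf S}\le1/(4k)$, and the number of $\mathbb{DLT}$-histories of size $n$ is given by (2).*

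*Proof.* The expressions for $A_u$ in (1) are unchanged. Put $T_i=\sum_{u\in t_i}H_u$ and $U_i=\sum_{u\in t_i}A_u$. For $u\in t_i$, duplications and transfers together contribute $H_uT_i$, so $H_u=A_u+H_uT_i$. Summing over the slice gives

$$
T_i=U_i+T_i^2,\qquad U_k=kz,\qquad U_i=T_{i+1}+H_vH_w\quad(i<k),
\tag{5}
$$

where $v,w\in t_{i+1}$ are the children of the binary node of $t_i$.

The series $U_k$ is admissible with threshold $1/(4k)$. Suppose $U_{i+1}$ is admissible with threshold $s$. Lemma 3.1 gives $T_{i+1}(s)=1/2$, so $1/2\le U_i(s)\le3/4$. The linear coefficient of $U_i$ is positive by (5). Thus $U_i$ is admissible, with threshold less than $s$. Since $t_1$ consists of the root, we have $U_1=A$, and Lemma 3.2 applies to $T_1$. □

**Remark 4.1.** If every speciation must be followed by a loss, the term $H_vH_w$ disappears from (5). Then $T_1=B(B(\cdots B(kz)\cdots))$, with $k$ occurrences of $B$. This series depends only on $k$, which reproves [3, Theorem 4.1], established there by a bijection.

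## 5 Conclusion and perspectives

The asymptotic count of $\mathbb{DL}$-histories follows from a single property of the equation $H=A+H^2$. If $A$ is admissible, then $1-2H(\rho z)$ is $\sqrt{1-z}$ times a series with geometrically decaying coefficients. This factorization gives both the value $H(\rho)=1/2$, which carries the induction, and the coefficient estimate.

Our argument does not cover transfers in an unranked species tree. There, the possible receivers of a transfer do not partition the nodes into slices, so the summation leading to (5) is unavailable. It also leaves aside the conjecture of [3] that caterpillars and balanced trees have, respectively, the most and the fewest $\mathbb{DL}$-histories of large size. The description of $\rho_{\mathbf S}$ as the solution of one monotone real equation may be useful for that comparison.
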